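# Surjectivity of the Witt operator for Siegel modular forms of general degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the restriction of Siegel modular forms of degree $g$ and even weight $k$ to diagonal matrices. Every symmetric tensor of elliptic modular forms is such a restriction if $k\ge 336g+100$, and no bound of smaller order in $g$ suffices. The proof uses traces of products of theta constants, whose leading terms are read off from a binary code. We also find the degrees in which surjectivity holds for all even weights, and we estimate the rank of the restriction in large degree.

## 1. Introduction

### 1.1.

The restriction of a Siegel modular form to diagonal matrices was introduced by Witt [Wi 41] and is called the Witt operator. In even weight its values are symmetric tensors of elliptic modular forms. It is classical that in degree two every such tensor occurs (cf. [Fr 65]). This article treats the question whether the same holds in *arbitrary degree*, and from which weight on.

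We show that the Witt operator is surjective as soon as the weight exceeds an explicit linear function of the degree (Theorem 5.1). No generators of the ring of Siegel modular forms are known in general degree, so the preimages have to be constructed directly. The main step is to find, for each monomial symmetric function allowed by the weight, a Siegel modular form whose restriction begins with that function (Proposition 4.1).

### 1.2.

Let $M_k(\Gamma_g)$ be the space of Siegel modular forms of even weight $k$ for $\Gamma_g=\mathrm{Sp}_{2g}(\mathbb Z)$, and let $S_k(\Gamma_g)$ be the subspace of cusp forms. The Witt operator is
$$
W:M_k(\Gamma_g)\longrightarrow \mathrm{Sym}^g M_k(\Gamma_1),\qquad
(WF)(\tau_1,\dots,\tau_g):=F(\mathrm{diag}(\tau_1,\dots,\tau_g)).
$$
Our main theorem reads as follows.

**Theorem 5.1.** *Let $k$ be even. If $k\ge 336g+100$, then*
$$
W(M_k(\Gamma_g))=\mathrm{Sym}^gM_k(\Gamma_1),\qquad W(S_k(\Gamma_g))=\mathrm{Sym}^gS_k(\Gamma_1).
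$$
*If $16\le k<g/2$, then the second equality fails, and so does the first when $k\equiv2\bmod 4$.*

For $k\ge336g+100$, the full diagonal is the only proper block decomposition for which the restriction is surjective (Corollary 5.2). Theorem 5.1 also shows that the first $\lfloor n/24\rfloor$ representation numbers of even unimodular lattices of rank $n$ satisfy no polynomial relation of degree at most $(n-200)/672$ (Corollary 5.3).

At the other extreme, fix the weight and let the degree grow. Denote by $t(n)$ the number of distinct theta series of degree one of even unimodular lattices of rank $n$.

**Theorem 6.3.** *Let $k$ be a positive multiple of $4$ and put $n=2k$. For all sufficiently large $g$ the rank of $W$ on $M_k(\Gamma_g)$ equals $t(n)$, and*
$$
2^{\lfloor n/40000\rfloor^2}\le t(n)\le 2^{n^2/20}.
$$

In small degree no lower bound on the weight is needed, and the exact range can be given.

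**Theorem 7.2.** *The map $W:M_k(\Gamma_g)\to\mathrm{Sym}^gM_k(\Gamma_1)$ is surjective for all even $k$ if and only if $g\le 8$. It is surjective for all $k\equiv0\bmod4$ if and only if $g\le18$.*

### 1.3. About the Witt operator

Ibukiyama and Wakatsuki [I-W 09] studied the surjectivity for vector-valued forms of degree two. Cléry and van der Geer [C-G 14] used expansions along block diagonal matrices to construct vector-valued forms. The geometry near the full diagonal was investigated by Grushevsky and Salvati Manni [G-SM 23]. We know of no earlier surjectivity theorem in general degree.

### 1.4. About traces of theta products

The construction of forms of level one by symmetrizing products of theta constants goes back to Igusa [Ig 64]. For the connection between theta constants and codes see Runge [Ru 96]. Restrictions of particular sums of theta products to block diagonal matrices were computed by Grushevsky [Gr 08], and by Bruinier and Raum [B-R 24, §4] in degrees three and four.

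We use a product of $k/2$ fourth powers of theta constants. On the diagonal, the vanishing orders of all its translates are half the Hamming weights of certain binary words. We choose the characteristics so that no translate vanishes to lower total order than the product itself, and so that the translates of lowest order all have the same sign.

The delicate case occurs when one variable must vanish to the largest order the weight permits, while another vanishes only to order one. We handle it by arranging the factors in pairs. The remaining choices are made by random coding in the manner of Gilbert and Varshamov.

*Remark 1.1.* The constants have not been optimized. For $k\equiv0\bmod4$, $k\ge 12$, and the full space $M_k(\Gamma_g)$, we prove surjectivity for $g\le(k-100)/336$ and its failure for $g\ge4k^2$. We do not determine where between these bounds the change occurs.

*Remark 1.2.* The inputs of Theorem 7.2 in weights $6$ and $12$ are known (cf. [We 86], [D-I 98], [C-T 20]). Theorems 5.1 and 6.3 do not depend on them.

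### 1.5.

Sect. 2 fixes notation and states the results we quote. In Sect. 3 we construct the families of characteristics, and in Sect. 4 we compute the leading terms of the corresponding traces. The main theorem and its corollaries are proved in Sect. 5. Sect. 6 treats large degree, and Sect. 7 treats small degree.

## 2. Notation and definitions

$\mathfrak H_g$ : the Siegel upper half space of degree $g$

$\Gamma_g(2)$ : the principal congruence subgroup of level $2$

$\Phi$ : the Siegel operator

$(F|_kM)(Z):=\det(CZ+D)^{-k}F(MZ)$ for $M=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$

$q^a:=e^{2\pi i a\tau}$ and $q_j^a:=e^{2\pi ia\tau_j}$

$E_4,E_6,\Delta$ : the normalized Eisenstein series and the discriminant form of degree one

$\mathsf A_r,\mathsf D_r,\mathsf E_r$ : the irreducible root lattices

$X_0$ : the column vector of diagonal entries of a square matrix $X$

$|a|$ : the Hamming weight of a binary vector $a$, which we identify with its support

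All lattices are positive definite.

### 2.1. Symmetric tensors

We regard $\mathrm{Sym}^gM_k(\Gamma_1)$ as the space of symmetric functions in $M_k(\Gamma_1)^{\otimes g}$. It is spanned by the functions $f^{\otimes g}:=f(\tau_1)\cdots f(\tau_g)$. The operator $W$ is multiplicative and maps $S_k(\Gamma_g)$ into $\mathrm{Sym}^gS_k(\Gamma_1)$.

Every even $k\ge4$ can be written uniquely as
$$
k=12d+6\eta+4\nu,\qquad d\ge0,\quad \eta\in\{0,1\},\quad\nu\in\{0,1,2\}. \tag{2.1}
$$
Then $M_k(\Gamma_1)=E_4^\nu E_6^\eta M_{12d}(\Gamma_1)$ has dimension $d+1$, and $S_k(\Gamma_1)$ has dimension $d$. The coefficients of $q^0,\dots,q^d$ are coordinates on $M_k(\Gamma_1)$.

### 2.2. Theta constants

For $\varepsilon=(\varepsilon',\varepsilon'')\in\mathbb F_2^g\times\mathbb F_2^g$ we put
$$
\psi_\varepsilon(Z):=\Bigl(\sum_{y\in\mathbb Z^g+\varepsilon'/2}\exp\bigl(\pi i\,({}^tyZy+y\cdot\varepsilon'')\bigr)\Bigr)^4 .
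$$
This does not depend on the integral lift of $\varepsilon$. For $M=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in\Gamma_g$ define $\delta=\varepsilon*M$ by
$$
\delta'={}^tA\varepsilon'+{}^tC\varepsilon''+({}^tAC)_0,\qquad
\delta''={}^tB\varepsilon'+{}^tD\varepsilon''+({}^tBD)_0 . \tag{2.2}
$$
The fourth power of the theta transformation formula ([Ig 64], [Ig 72, Ch. V]) is
$$
\psi_\varepsilon|_2M=(-1)^{\mathrm{tr}({}^tBC)+\delta'\cdot({}^tBD)_0+\delta''\cdot({}^tAC)_0}\,\psi_\delta . \tag{2.3}
$$
In particular, $\psi_\varepsilon$ is a modular form of weight $2$ for $\Gamma_g(2)$. On the diagonal we have $W\psi_\delta=\prod_j\psi_{\delta'_j\delta''_j}(\tau_j)$, where
$$
\psi_{00}=1+O(q^{1/2}),\quad \psi_{01}=1+O(q^{1/2}),\quad \psi_{10}=16q^{1/2}(1+O(q)),\quad\psi_{11}=0. \tag{2.4}
$$
Moreover, $\Phi\psi_\delta=0$ if $\delta'_g=1$.

### 2.3. Theta series and Eisenstein series

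An even unimodular lattice $L$ of rank $2k$ exists only if $4\mid k$. Its theta series $\theta_L^{(g)}\in M_k(\Gamma_g)$ satisfies $W\theta_L^{(g)}=\theta_L^{\otimes g}$. Here $\theta_L=\sum_j r_L(2j)q^j$, and $r_L(2j)$ is the number of vectors of norm $2j$. We quote four results, in which $k$ is positive and even.

1. If $k<g/2$, then $S_k(\Gamma_g)=0$ and $M_k(\Gamma_g)$ is spanned by the $\theta_L^{(g)}$ (singular modular forms, see [Fr 83]).
2. If $4\mid k$ and $k>2g$, then $M_k(\Gamma_g)$ is spanned by the $\theta_L^{(g)}$ ([Bo 83]).
3. For every $g$, the space $M_{12}(\Gamma_g)$ is spanned by the $\theta_L^{(g)}$ ([C-T 20]).
4. If $k>(g+3)/2$, then the Eisenstein series defined by Hecke summation lies in $M_k(\Gamma_g)$ and has constant term $1$ ([Sh 83], [We 86]).

### 2.4. Hoeffding's inequality

Let $X$ be a sum of $m$ independent random variables with values in $[0,c]$, and let $s>0$. By [Ho 63], each of the events $X\le\mathbb EX-s$ and $X\ge\mathbb EX+s$ has probability at most
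$$
\exp\bigl(-2s^2/(mc^2)\bigr). \tag{2.5}
$$

## 3. Families of theta characteristics

Throughout this section and the next we fix $\eta\in\{0,1\}$, an integer $d\ge28g+8$, and integers
$$
0\le\lambda_1\le\lambda_2\le\dots\le\lambda_g\le d .
$$
We put
$$
k:=12d+6\eta,\qquad N:=3d+\eta,\qquad h:=N-d=2d+\eta .
$$

### 3.1. Binary vectors of prescribed weights

**Lemma 3.1.** *There exist $a_1,\dots,a_g\in\mathbb F_2^N$ with $|a_j|=\lambda_j$ such that $|a_j+u|\ge\lambda_j$ for every $u$ in the span of $a_1,\dots,a_{j-1}$. They satisfy $|a_i\cap a_j|\le d/2$ for $i\ne j$.*

*Proof.* Suppose that $a_1,\dots,a_{j-1}$ are chosen, and let $U$ be their span. Take $y\in\mathbb F_2^N$ uniformly at random. Since $d\le N/3$, for each $u\in U$ the probability of $|y+u|<d$ is at most $e^{-N/18}$ by (2.5). Because $2^ge^{-N/18}<1$, some coset of $U$ has minimal weight at least $d$.

Let $y$ be a vector of minimal weight in this coset, and let $a_j$ be any subset of $y$ with $\lambda_j$ elements. For $u\in U$ we have
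$$
|y|\le|y+u|\le|a_j+u|+|y|-\lambda_j ,
$$
which gives the first assertion. For $i<j$ we then have $\lambda_j\le|a_i+a_j|=\lambda_i+\lambda_j-2|a_i\cap a_j|$, which gives the second. $\square$

### 3.2. The characteristics

Let $(\varepsilon_x)_{x\in I}$ be a finite family of characteristics. For $v=(\alpha,\beta)\in\mathbb F_2^g\times\mathbb F_2^g$ we define a word $w_v\in\mathbb F_2^I$ by
$$
w_v(x):=\alpha\cdot\varepsilon'_x+\beta\cdot\varepsilon''_x+\alpha\cdot\beta .
$$

**Proposition 3.2.** *There exists a family with $\#I=k/2$ which has the following properties.*

1. *No pair $(\varepsilon'_{x,j},\varepsilon''_{x,j})$ equals $(1,1)$. For each $j$, exactly $2\lambda_j$ elements $x$ have $\varepsilon'_{x,j}=1$.*
2. *We have $\sum_x\varepsilon'_x=0$. If $\eta=0$, then also $\sum_x\varepsilon''_x=0$.*
3. *If $\beta=0$ and $\alpha_j=1$, then $|w_v|\ge2\lambda_j$.*
4. *If $\beta\ne0$, then $|w_v|\ge h$.*

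*Proof.* Take $a_1,\dots,a_g$ from Lemma 3.1. Let $s_j$ be the complement of $a_j$ in $\{1,\dots,N\}$, with one element removed if necessary so that $|s_j|\equiv h\bmod2$. Since $N-\lambda_j\ge h$, we have $|s_j|\ge h$.

Let $I$ consist of the pairs $(i,t)\in\{1,\dots,N\}\times\mathbb F_2$, together with one further element if $\eta=1$. Then $\#I=2N+\eta=k/2$. The further element receives the characteristic $0$. Choose independent uniform random elements $\omega_{ij}\in\mathbb F_2$, and for $x=(i,t)$ put
$$
(\varepsilon'_{x,j},\varepsilon''_{x,j}):=
\begin{cases}
(1,0)&\text{if } i\in a_j,\\
(0,\,t+\omega_{ij})&\text{if } i\in s_j,\\
(0,0)&\text{otherwise.}
\end{cases}
$$

Property (1) is clear. The $j$-th entries of the two sums in (2) are $2\lambda_j$ and $|s_j|$ modulo $2$, so (2) holds. If $\beta=0$, then $|w_v|=2\bigl|\sum_j\alpha_ja_j\bigr|$. Applying Lemma 3.1 to the largest index in the support of $\alpha$ gives (3).

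We turn to (4). Suppose first that $\beta$ has a single non-zero entry $\beta_j$. Then $w_v(i,0)\ne w_v(i,1)$ for every $i\in s_j$. Hence $|w_v|\ge|s_j|\ge h$ for every $\alpha$ and every choice of the $\omega_{ij}$.

Suppose next that $\beta$ has at least two non-zero entries, and put $S:=\bigcup_{\beta_j=1}s_j$. The last assertion of Lemma 3.1 gives $|S|\ge N-d/2-2$. Thus
$$
s:=|S|-h\ge d/2-2>0 .
$$
For $i\in S$ let $X_i\in\{0,1,2\}$ be the number of $t$ with $w_v(i,t)=1$. Each $w_v(i,t)$ is uniformly distributed, so $\mathbb EX_i=1$. The variable $X_i$ depends only on $\omega_{i1},\dots,\omega_{ig}$, so the $X_i$ are independent. By (2.5), the probability of $|w_v|<h$ is at most $\exp\bigl(-s^2/(2(h+s))\bigr)$.

The function $s^2/(h+s)$ increases with $s$, and $h\le2d+1$. Therefore
$$
\frac{s^2}{2(h+s)}\ge\frac{(d-4)^2}{20d-8}>\frac{d-8}{20}\ge\frac75\,g>g\log4 .
$$
There are at most $4^g$ vectors $v$. Hence some choice of the $\omega_{ij}$ satisfies (4) for all of them. $\square$

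## 4. Traces of theta products on the diagonal

Take a family as in Proposition 3.2, and define
$$
P:=\prod_{x\in I}\psi_{\varepsilon_x},\qquad
F_\lambda:=\sum_{M\in\Gamma_g(2)\backslash\Gamma_g}P|_kM\ \in M_k(\Gamma_g).
$$
Let $m_\lambda$ be the sum of the distinct monomials obtained from $q_1^{\lambda_1}\cdots q_g^{\lambda_g}$ by permuting the variables. We write $\ell:=\lambda_1+\dots+\lambda_g$.

**Proposition 4.1.** *There is a constant $c_\lambda>0$ such that*
$$
WF_\lambda=c_\lambda m_\lambda+(\text{terms of total degree}>\ell).
$$
*If $\lambda_1\ge1$, then $F_\lambda$ is a cusp form.*

*Proof.* Let $M=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in\Gamma_g$ and put $\delta_x:=\varepsilon_x*M$. Let $v_1,\dots,v_g$ be the columns of $\left(\begin{smallmatrix}A\\C\end{smallmatrix}\right)$ modulo $2$. They are linearly independent, and (2.2) says that $\delta'_{x,j}=w_{v_j}(x)$. Put $b_j:=|w_{v_j}|$.

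By (2.3) we have $P|_kM=\sigma(M)\prod_x\psi_{\delta_x}$, where
$$
\sigma(M)=(-1)^{\#I\cdot\mathrm{tr}({}^tBC)+(\sum_x\delta'_x)\cdot({}^tBD)_0+(\sum_x\delta''_x)\cdot({}^tAC)_0}. \tag{4.1}
$$
By (2.4), the function $W(P|_kM)$ is either zero or of the form
$$
\sigma(M)\prod_{j=1}^g16^{b_j}q_j^{b_j/2}\bigl(1+O(q_j^{1/2})\bigr). \tag{4.2}
$$

Let $b_{(1)}\le\dots\le b_{(g)}$ be the increasing rearrangement of the $b_j$. We claim that
$$
b_{(j)}\ge2\lambda_j\qquad(1\le j\le g). \tag{4.3}
$$
Otherwise, $j$ of the vectors $v_1,\dots,v_g$ satisfy $|w_v|<2\lambda_j\le h$. By Proposition 3.2 (4) they have $\beta=0$. By (3), their components $\alpha$ are supported in $\{1,\dots,j-1\}$. This contradicts their linear independence.

It follows that (4.2) has no term of total degree less than $\ell$. It has a term of degree $\ell$ only if $(b_1,\dots,b_g)$ is a permutation of $(2\lambda_1,\dots,2\lambda_g)$. We show that $\sigma(M)=1$ in that case.

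If $\eta=0$, then $\#I$ is even and $\sum_x\varepsilon_x=0$. The map (2.2) is affine, so $\sum_x\delta_x=0$. Hence (4.1) gives $\sigma(M)=1$.

If $\eta=1$, then $b_j\le2d<h$ for every $j$. By Proposition 3.2 (4) we get $C\equiv0\bmod2$. Hence the first and third terms of the exponent in (4.1) are even. The second is even as well, because $\sum_x\delta'_x={}^tA\sum_x\varepsilon'_x=0$.

Thus the contributions of degree $\ell$ are positive multiples of monomials occurring in $m_\lambda$. By Proposition 3.2 (1), the identity matrix gives a non-zero contribution. Since $WF_\lambda$ is symmetric, the first assertion follows.

If $\lambda_1\ge1$, then (4.3) gives $b_g>0$ for every $M$. So every $P|_kM$ has a factor $\psi_\delta$ with $\delta'_g=1$, and $\Phi F_\lambda=0$. $\square$

## 5. Surjectivity of the Witt operator in large weight

We can now prove the main theorem.

**Theorem 5.1.** *Let $k$ be even. If $k\ge 336g+100$, then*
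$$
W(M_k(\Gamma_g))=\mathrm{Sym}^gM_k(\Gamma_1),\qquad W(S_k(\Gamma_g))=\mathrm{Sym}^gS_k(\Gamma_1).
$$
*If $16\le k<g/2$, then the second equality fails, and so does the first when $k\equiv2\bmod 4$.*

*Proof.* Write $k$ as in (2.1). Then $12d\ge k-14\ge336g+86$, so $d\ge28g+8$. For each sequence $0\le\lambda_1\le\dots\le\lambda_g\le d$ put
$$
G_\lambda:=\bigl(\theta^{(g)}_{\mathsf E_8}\bigr)^\nu F_\lambda\in M_k(\Gamma_g).
$$
By Proposition 4.1, the homogeneous part of lowest degree of $WG_\lambda$ is $c_\lambda m_\lambda$. The $m_\lambda$ are linearly independent, hence so are the $WG_\lambda$. Their number is
$$
\binom{g+d}{g}=\dim\mathrm{Sym}^gM_k(\Gamma_1).
$$
The forms $G_\lambda$ with $\lambda_1\ge1$ are cusp forms, and their number is $\binom{g+d-1}{g}=\dim\mathrm{Sym}^gS_k(\Gamma_1)$. This proves both equalities.

The last assertion follows from §2.3 (1), since $S_k(\Gamma_1)\ne0$ for even $k\ge16$. $\square$

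For a decomposition $g=g_1+\dots+g_r$, the restriction of $F\in M_k(\Gamma_g)$ to $\prod_i\mathfrak H_{g_i}$ lies in $\bigotimes_iM_k(\Gamma_{g_i})$. It is invariant under the permutations of blocks of equal size.

**Corollary 5.2.** *Let $k\ge336g+100$ be even and let $r\ge2$. The restriction to $\prod_i\mathfrak H_{g_i}$ maps onto the space of these invariant tensors if and only if all $g_i$ equal $1$.*

*Proof.* One direction is Theorem 5.1. Suppose that some $g_i\ge2$. Choose linearly independent $f_1,\dots,f_r\in M_k(\Gamma_1)$. By Theorem 5.1 there are $F_i\in M_k(\Gamma_{g_i})$ with $WF_i=f_i^{\otimes g_i}$. Let $G$ be the sum of the images of $F_1\otimes\dots\otimes F_r$ under the permutations of blocks of equal size.

On the full diagonal, $G$ is a non-zero sum of products of the $f_i$, and in each product all variables of a block carry the same $f_i$. Such a sum changes when a variable of a block of size at least two is exchanged with a variable of another block. So it is not symmetric, and $G$ is not a restriction. $\square$

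**Corollary 5.3.** *Let $n\ge24$ be divisible by $8$ and put $d=\lfloor n/24\rfloor$. Let $D(n)$ be the least degree of a non-zero polynomial which vanishes at $(r_L(2),\dots,r_L(2d))$ for all even unimodular lattices $L$ of rank $n$. Then*
$$
\frac{n-200}{672}<D(n)\le n^2 .
$$
*Moreover, for $k=n/2$ and $g\ge4k^2$, the map $W$ on $M_k(\Gamma_g)$ is not surjective.*

*Proof.* Linear forms on $\mathrm{Sym}^gM_k(\Gamma_1)$ correspond to homogeneous polynomials of degree $g$ on $M_k(\Gamma_1)$, by evaluation at $f^{\otimes g}$. Every $\theta_L$ has constant term $1$. Hence the $\theta_L^{\otimes g}$ span $\mathrm{Sym}^gM_k(\Gamma_1)$ if and only if $g<D(n)$. The lower bound now follows from Theorem 5.1 and §2.3 (2).

An irreducible root lattice of rank $r\le n$ has Coxeter number at most $\max(30,2r-2)\le2n-2$. So $r_L(2)$ is an even integer between $0$ and $2n(n-1)$, and it takes at most $n^2$ values. This gives $D(n)\le n^2$. The last assertion follows from this bound and §2.3 (1). $\square$

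## 6. The rank of the Witt operator in large degree

This section counts the theta series of even unimodular lattices. For the lower bound we first produce many weight enumerators of binary linear codes, and then embed the codes into self-dual ones.

### 6.1. Codes with distinct weight enumerators

The following proof encodes an integer as a number of paths in a graph. This device is familiar from counting complexity (cf. [Va 79]).

**Lemma 6.1.** *For every $r\ge1$ there are at least $2^{r^2}$ binary linear codes of length $533r$ with pairwise distinct weight enumerators.*

*Proof.* Consider the graph with vertices $p_i,p'_i,x_i,y_i$ for $1\le i\le2r$. For $i<2r$, join $p_i$ to $p_{i+1}$ by two parallel edges and $p'_i$ to $p'_{i+1}$ by one edge. We call these the rail edges. For every $i$ add the path $p_i,x_i,y_i,p'_i$, which we call the $i$-th rung. The graph has fewer than $12r$ edges.

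Let $\mathcal B$ be the code of all edge sets with even degree at every vertex. For $J\subset\{1,\dots,2r\}$ with $|J|=r$, let $\mathcal B_J$ be the coset of edge sets having odd degree exactly at $p_1$, at $p'_{2r}$, and at the $x_i,y_i$ with $i\in J$.

An element of $\mathcal B_J$ contains both outer edges of a rung or neither. In the first case we say that the rung is used. A rung with $i\in J$ contributes $2$ edges if used and $1$ edge otherwise. A rung with $i\notin J$ contributes $3$ edges if used and none otherwise.

The used rungs and the chosen rail edges contain a path from $p_1$ to $p'_{2r}$. Such a path has at least $2r-1$ rail edges and at least one rung. Hence the weight is at least $r+(2r-1)+1=3r$. Equality holds exactly when they form a shortest such path, crossing at some $i\in J$. So $\mathcal B_J$ has minimal weight $3r$, attained $\sum_{i\in J}2^{i-1}$ times. This number determines $J$.

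Next choose $z_1,\dots,z_r\in\mathbb F_2^{400r}$ with independent entries, each equal to $1$ with probability $1/4$. Each $z_a$ has expected weight $100r$. A sum of two or more of them has expected weight at least $150r$. By (2.5), each of the fewer than $2^r$ conditions
$$
|z_a|\le120r,\qquad \Bigl|\sum_{a\in A}z_a\Bigr|>124r\quad(|A|\ge2)
$$
fails with probability at most $e^{-2r}$. So they can all be satisfied. By appending $121r$ coordinates, extend $z_a$ to a vector $u_a$ of weight exactly $120r+a$.

Given $r$-element subsets $J_1,\dots,J_r$, let $\mathcal C$ be the code generated by $\{0\}\times\mathcal B$ and the sets $\{u_a\}\times\mathcal B_{J_a}$. Pad it with zeros to length $533r$. Its words of weight at most $124r$ all lie in these $r+1$ sets.

The set $\{u_a\}\times\mathcal B_{J_a}$ has minimal weight $123r+a$. Thus, once $J_1,\dots,J_{a-1}$ are known, the number of words of weight $123r+a$ in $\mathcal C$ determines $J_a$. We obtain $\binom{2r}{r}^r\ge2^{r^2}$ distinct weight enumerators. $\square$

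### 6.2. Self-dual codes and lattices

The next lemma is an instance of the averaging argument of MacWilliams, Sloane and Thompson [MST 72].

**Lemma 6.2.** *Let $n\ge16$ be divisible by $8$, and let $\mathcal C_0\subset\mathbb F_2^n$ be a doubly even code supported on at most $n/16$ coordinates. Then there is a doubly even self-dual code whose words of weight at most $n/16$ are exactly those of $\mathcal C_0$.*

*Proof.* Let $\mathcal C_1$ be spanned by $\mathcal C_0$ and the all-one word. Then $\dim\mathcal C_1\le n/32+1$, and the words of $\mathcal C_1\setminus\mathcal C_0$ have weight at least $15n/16$.

Since $8\mid n$, the space $\mathcal C_1^\perp/\mathcal C_1$ with the form $|y|/2\bmod2$ is a split quadratic space. Its dimension is $2m$ with $m\ge15n/32-1$. Its maximal totally singular subspaces correspond to the doubly even self-dual codes containing $\mathcal C_1$.

The orthogonal group is transitive on the $(2^m-1)(2^{m-1}+1)$ non-zero singular vectors. Hence a given word outside $\mathcal C_1$ lies in a proportion less than $2^{1-m}$ of these codes. By the entropy bound there are at most $2^{0.34n}$ words of weight at most $n/16$. Since $0.34n+1-m<0$, one of the codes contains no such word outside $\mathcal C_1$. $\square$

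**Theorem 6.3.** *Let $k$ be a positive multiple of $4$ and put $n=2k$. For all sufficiently large $g$ the rank of $W$ on $M_k(\Gamma_g)$ equals $t(n)$, and*
$$
2^{\lfloor n/40000\rfloor^2}\le t(n)\le 2^{n^2/20}.
$$

*Proof.* For $g>n$ the image of $W$ is spanned by the $\theta_L^{\otimes g}$, by §2.3 (1). Distinct theta series are not proportional. Hence their $g$-th tensor powers are linearly independent once $g\ge t(n)-1$. This proves the first assertion.

For the lower bound put $r=\lfloor n/40000\rfloor$. We may assume $r\ge1$. Take the codes of Lemma 6.1 and repeat each coordinate four times. This gives doubly even codes of length $2132r\le n/16$. By Lemma 6.2 we obtain $2^{r^2}$ doubly even self-dual codes of length $n$ with distinct weight enumerators. Construction A turns them into even unimodular lattices, whose theta series determine these weight enumerators ([C-S 99, Ch. 7]).

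For the upper bound we use the polynomial method of [DGS 77], which was applied to integral lattices in [R-S 23]. Let $1\le j\le n/24$. For a vector $v\in L$ of norm $2j$, the polynomial
$$
y\longmapsto\prod_{c=-2j}^{2j-1}\bigl((v,y)-c\bigr)
$$
has degree $4j$. It vanishes at every vector of $L$ of norm $2j$ except $v$. So these polynomials are linearly independent, and
$$
r_L(2j)\le\binom{n+4j}{n}<2^{7n/6}.
$$
These $\lfloor n/24\rfloor$ coefficients determine $\theta_L$. Hence $t(n)\le2^{7n^2/144}\le2^{n^2/20}$. $\square$

## 7. Surjectivity in all weights for small degree

We need one vanishing statement in weight $6$. It belongs to the known results on small weights (cf. [We 86], [D-I 98]). We include a short proof modelled on Venkov's treatment of the Niemeier lattices ([C-S 99, Ch. 18]).

**Lemma 7.1.** *If $g\ge9$, then every $F\in M_6(\Gamma_g)$ has constant term zero.*

*Proof.* By applying $\Phi$ we may assume $g=9$. For an even lattice $L$ of rank at most $9$ with Gram matrix $G$, let $a(L)$ be the Fourier coefficient of $F$ at $\frac12\mathrm{diag}(G,0)$.

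Let $L$ be a root lattice of rank at most $8$. For $x$ in the dual lattice $L^*$ with $(x,x)\le2$, let $L_x$ be the lattice generated by $L$ and a vector of norm $2$ whose orthogonal projection to $L\otimes\mathbb R$ is $x$. The Fourier–Jacobi coefficient of index $L$ of $\Phi^{8-\mathrm{rank}\,L}F$ is a Jacobi form of weight $6$, with expansion
$$
a(L)+q\sum_{(x,x)\le2}a(L_x)e^{2\pi i(x,z)}+O(q^2).
$$
Restrict $z$ to a rational line and apply the operators $D_0,D_2,D_4$ of [E-Z 85, Theorem 3.1]. Their values lie in $M_6(\Gamma_1)=\mathbb CE_6$, in $S_8(\Gamma_1)=0$ and in $S_{10}(\Gamma_1)=0$. Comparing the coefficients of $q$ gives $\sum_xa(L_x)=-504\,a(L)$ and
$$
\sum_xa(L_x)(x,z)^2=-84\,(z,z)\,a(L),\qquad
\sum_xa(L_x)(x,z)^4=-36\,(z,z)^2a(L). \tag{7.1}
$$

If $x$ is a root of $L$, then $L_x=L$. The first identity of (7.1) therefore yields the following rule: *if $a(L_x)=0$ for all $x\notin L$, then $a(L)=0$.* We now descend through the root lattices.

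- The rule gives $a(\mathsf E_8)=0$. For $L=\mathsf E_7$ and $L=\mathsf E_6$, the lattices $L_x$ with $x\notin L$ are $\mathsf E_8$ and $\mathsf E_7$ respectively. Hence $a(\mathsf E_7)=a(\mathsf E_6)=0$.
- Let $L=\mathsf D_5$ in standard coordinates. The vectors with all entries $\pm\frac12$ give $\mathsf E_6$. All other $x$ have first coordinate $0$ or $\pm1$. So for $z=(1,0,0,0,0)$ the two sums in (7.1) are equal, and $a(\mathsf D_5)=0$.
- For $L=\mathsf D_4$, every $x\notin L$ gives $\mathsf D_5$. Hence $a(\mathsf D_4)=0$.
- Let $L=\mathsf A_3=\mathsf D_3$. The vectors of norm $1$ give $\mathsf D_4$, and the eight vectors with entries $\pm\frac12$ give $\mathsf A_4$. Put $a=a(\mathsf A_3)$ and $b=a(\mathsf A_4)$. For $z=(1,0,0)$, the identities (7.1) read $8a+2b=-84a$ and $8a+b/2=-36a$. Hence $a=0$.
- For $L=\mathsf A_2$ and $L=\mathsf A_1$, the lattices $L_x$ with $x\notin L$ are $\mathsf A_3$ and $\mathsf A_2$ respectively. Hence $a(\mathsf A_2)=a(\mathsf A_1)=0$.

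Finally, $\Phi^8F$ is a multiple of $E_6=1-504q-\cdots$ whose coefficient of $q$ is $a(\mathsf A_1)=0$. So the constant term of $F$ vanishes. $\square$

**Theorem 7.2.** *The map $W:M_k(\Gamma_g)\to\mathrm{Sym}^gM_k(\Gamma_1)$ is surjective for all even $k$ if and only if $g\le 8$. It is surjective for all $k\equiv0\bmod4$ if and only if $g\le18$.*

*Proof.* An even unimodular lattice of rank $24$ with Coxeter number $c$ has theta series $E_4^3+(24c-720)\Delta$. By [C-S 99, Ch. 16], with $c=0$ for the Leech lattice, exactly $19$ values of $c$ occur:
$$
0,\,2,\,3,\,4,\,5,\,6,\,7,\,8,\,9,\,10,\,12,\,13,\,14,\,16,\,18,\,22,\,25,\,30,\,46 .
$$
By §2.3 (3) and the Vandermonde determinant, $W(M_{12}(\Gamma_g))$ has dimension $\min(19,g+1)$. The target has dimension $g+1$. So $W$ is surjective in weight $12$ exactly when $g\le18$.

By §2.3 (4) and Lemma 7.1, the function $E_6^{\otimes g}$ lies in the image of $W$ exactly when $g\le8$. This proves that both conditions on $g$ are necessary.

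For the converse, the weights $k\le2$ are trivial. Write $k\ge4$ as in (2.1). An element of $M_{12d}(\Gamma_1)$ is a binary form of degree $d$ in $E_4^3$ and $\Delta$, so it splits into linear factors. Hence every $f\in M_k(\Gamma_1)$ is a constant multiple of a product $E_4^\nu E_6^\eta f_1\cdots f_d$ with $f_i\in M_{12}(\Gamma_1)$.

The function $E_4^{\otimes g}=W\theta^{(g)}_{\mathsf E_8}$ always lies in the image, and $W$ is multiplicative. Thus $f^{\otimes g}$ lies in the image if $g\le8$, and also if $g\le18$ and $\eta=0$. These tensors span the target. $\square$
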